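# Eliminating Parametric Instabilities in Driven Bosonic Lattices with Flux and Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic driving creates gauge fields and topological bands for neutral atoms, but it also amplifies the phonons of an interacting condensate. A square-wave micromotion was recently shown to cancel this amplification in one dimension, at the price of an infinite force. Here we obtain exact cancellation with smooth drives, in any dimension, and with gauge-invariant flux. Within Bogoliubov theory, we derive a necessary and sufficient stability condition for Bravais lattices of tubes or pancakes. No continuous shaking satisfies it alone, whereas shaking with a synchronized modulation of the tunneling does. Two shaking tones then realize every staggered flux on the triangular lattice with zero growth rate, at any frequency and interaction strength. We determine the largest effective tunneling compatible with stability, which is 2/7 of the peak tunneling at full frustration. The same mechanism gives an instability-free condensate in an anomalous Floquet topological phase.

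## I. Introduction

Floquet engineering gives cold atoms access to band structures that static potentials cannot provide [1]. Lattice shaking has produced frustrated magnetism and staggered fluxes on the triangular lattice [2,3]. Modulated tunneling has produced anomalous topological phases, which carry chiral edge modes although their Chern numbers vanish [4–6].

For interacting bosons, these drives also create phonon pairs at an exponentially growing rate [7,8]. The problem is most severe when each site is a tube or pancake. The transverse kinetic energy is then unbounded, so some mode is resonant at every driving frequency [8–10]. Tight confinement can remove those modes [11]. In models without them, a modulated interaction can stabilize Bloch oscillations [12], and stability windows have been found in topological Floquet lattices [13].

The closest earlier work is that of Cruickshank *et al.* [14]. They observed strongly reduced phonon growth under multi-tone shaking of a one-dimensional lattice. They also showed that the growth rate vanishes for an ideal square-wave micromotion, because the even part of the excitation energy is then constant. That limit requires delta-function forces, and the Peierls phase of their chain can be gauged away. They left higher dimensions and physical gauge fields open.

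Here we show that their cancellation condition is also necessary once transverse modes are present. We then satisfy it with smooth drives that generate physical flux, and we extend it to a topological drive. Two earlier ideas enter: the reduction to a parametric oscillator [8], and the fact that imaginary hopping generates symmetries of uniform on-site pairing, used by Roberts and Clerk for driven-dissipative bosons [15]. All results are analytical.

Section II presents the model and the stability criterion. Section III introduces the compensated drive, which Sec. IV applies to staggered flux. Section V treats the topological drive, and Sec. VI concludes. Derivations are collected in the appendices.

## II. Driven lattice system

We consider a single-band lattice whose sites $j$ each carry a continuous coordinate $\mathbf z$. With $\hbar=1$, the Gross-Pitaevskii equation is

$$
i\partial_t\psi_j=-\sum_l J_{jl}(t)\psi_l+\Big[V_j(t)-\frac{\nabla_z^2}{2m}+U|\psi_j|^2\Big]\psi_j . \tag{1}
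$$

The tunnelings $J_{jl}=J_{lj}\ge0$ are real and $U>0$ is constant. For a condensate of uniform density $\rho$ we write $g=U\rho$.

Stability refers throughout to the Bogoliubov-de Gennes (BdG) equations obtained by linearizing Eq. (1). Within them, we make no high-frequency or rotating-wave approximation.

### A. Periodically driven BEC

In Secs. II–IV the sites $\mathbf R$ form a Bravais lattice of any dimension. A finite set of bonds $\pm\mathbf a$ spans the lattice, and sums over $\mathbf a$ count each pair once. Shaking gives $V_{\mathbf R}=-\mathbf F(t)\cdot\mathbf R$.

A plane wave with momentum $\mathbf k(t)$, where $\dot{\mathbf k}=\mathbf F$, solves Eq. (1). We take $\mathbf k(t)$ and $J_{\mathbf a}(t)$ to be bounded and piecewise continuous, with period $T=2\pi/\omega$. Jumps of $\mathbf k$ describe ideal kicks.

The tunneling seen by the condensate is

$$
J_{\mathbf a}(t)\,e^{i\mathbf k(t)\cdot\mathbf a}=c_{\mathbf a}(t)+i s_{\mathbf a}(t). \tag{2}
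$$

An atom with momentum $\mathbf k(t)+\mathbf q$ only accumulates a phase. Its quasienergy is therefore exactly the time average

$$
\bar E(\mathbf q)=-2\sum_{\mathbf a}\mathrm{Re}\big(J^{\rm eff}_{\mathbf a}e^{i\mathbf q\cdot\mathbf a}\big),\qquad J^{\rm eff}_{\mathbf a}=\bar c_{\mathbf a}+i\bar s_{\mathbf a}. \tag{3}
$$

### B. Phonon excitations

The instantaneous band energy at $\mathbf k(t)\pm\mathbf q$ exceeds that at $\mathbf k(t)$ by $h_{\mathbf q}\pm d_{\mathbf q}$, where

$$
h_{\mathbf q}(t)=2\sum_{\mathbf a}c_{\mathbf a}(t)\,[1-\cos(\mathbf q\cdot\mathbf a)],\qquad
d_{\mathbf q}(t)=2\sum_{\mathbf a}s_{\mathbf a}(t)\sin(\mathbf q\cdot\mathbf a). \tag{4}
$$

For transverse momentum $\mathbf p$, let $\lambda=p^2/2m$ and $\xi=h_{\mathbf q}+\lambda$. The BdG equations read

$$
i\partial_t\begin{pmatrix}u\\v\end{pmatrix}
=\left[d_{\mathbf q}(t)+\begin{pmatrix}\xi(t)+g&g\\-g&-\xi(t)-g\end{pmatrix}\right]\begin{pmatrix}u\\v\end{pmatrix}. \tag{5}
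$$

The growth rate $\Gamma$ is the supremum of the Floquet growth exponents over all $\mathbf q$ and $\lambda\ge0$.

**Result 1 (stability criterion).** *For any $g>0$ and $\omega>0$, one has $\Gamma=0$ if and only if*

$$
c_{\mathbf a}=J_{\mathbf a}(t)\cos[\mathbf k(t)\cdot\mathbf a]\ \text{ is constant on every bond, and }\ h_{\mathbf q}\ge0\ \text{ for all }\mathbf q. \tag{6}
$$

*In that case the Bogoliubov Hamiltonian of the modes with $\xi>0$ is, up to a scalar,*

$$
H_{\rm BdG}(t)=\sum_{\mathbf q,\mathbf p}\Big[\sqrt{\xi(\xi+2g)}+d_{\mathbf q}(t)\Big]\beta^\dagger_{\mathbf q\mathbf p}\beta_{\mathbf q\mathbf p}, \tag{7}
$$

*with time-independent phonon operators $\beta$. Without transverse modes, condition (6) remains sufficient.*

The proof is in Appendix A. Equation (7) conserves every phonon occupation number. Its quasienergies are exactly the Bogoliubov energies of the static model with tunnelings $J^{\rm eff}_{\mathbf a}$. Modes with $\xi=0$ undergo the same phase diffusion as in a static condensate.

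The square wave of Ref. [14] meets condition (6) by jumping between two momenta with the same cosine. If the tunnelings are constant and positive and $\mathbf k(t)$ is continuous, the condition forces $\mathbf k$ to be constant. Hence *every nontrivial shaking with finite force is unstable* in the presence of a transverse continuum. A tailored waveform can make $\Gamma$ small, as observed in Ref. [14], but reaching zero takes a second control.

## III. Compensated drive

Result 1 fixes the required modulation of the tunneling. Choose constants $c_{\mathbf a}>0$ and a smooth path $\mathbf k(t)$ in the region

$$
\mathcal P=\{\mathbf k:\ |\mathbf k\cdot\mathbf a|<\pi/2\ \text{for all }\mathbf a\}.
$$

The compensated drive is

$$
J_{\mathbf a}(t)=\frac{c_{\mathbf a}}{\cos[\mathbf k(t)\cdot\mathbf a]} . \tag{8}
$$

Its force and tunnelings are smooth and bounded, and $\Gamma=0$. Simultaneous modulation of lattice position and depth has been demonstrated [16]. The three tunnelings of a triangular lattice can be tuned separately through the beam amplitudes [17].

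### A. BEC mode subject to compensated driving

The effective tunneling is

$$
J^{\rm eff}_{\mathbf a}=c_{\mathbf a}\Big(1+i\,\overline{\tan(\mathbf k\cdot\mathbf a)}\Big). \tag{9}
$$

The angles $\mathbf k\cdot\mathbf a$ add to zero around a loop, but their tangents need not. This allows a stable drive to produce flux.

**Result 2 (attainable tunnelings).** *Suppose all bonds have equal length, as for nearest-neighbor hypercubic, triangular and face-centered cubic lattices. Then any set of complex $J^{\rm eff}_{\mathbf a}$ with positive real parts is realized by a smooth compensated drive, at any frequency.*

The proof is in Appendix B1.

### B. Instabilities for compensated driving

The derivation of Eq. (7) does not use periodicity. One can start from the ground state of the static lattice, with $J_{\mathbf a}=c_{\mathbf a}$ and $\mathbf k=0$, and switch on the drive while maintaining Eq. (8). No phonons are created, however short the ramp.

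Errors enter at most linearly. Suppose the $c_{\mathbf a}$ have time-dependent relative errors of at most $\eta$, and $g$ has a relative error of at most $\eta'$. Appendix A4 shows that

$$
\Gamma\le\eta\,\min\Big\{g,\sqrt{g\,h_{\max}/2}\Big\}+\eta' g,\qquad h_{\max}=\max_{\mathbf q}h_{\mathbf q}. \tag{10}
$$

## IV. Staggered flux

On the triangular lattice $\mathbf a_1+\mathbf a_2+\mathbf a_3=0$. A micromotion is therefore equivalent to three angles $\alpha_j=\mathbf k\cdot\mathbf a_j$ with zero sum. Our target is

$$
J^{\rm eff}_j=J_*e^{i\Phi/3},\qquad J_*>0,\quad 0<\Phi\le\pi . \tag{11}
$$

This is the model of Refs. [2,3], with flux $\pm\Phi$ through alternate triangles. The condensate at $\mathbf q=0$ is a mean-field ground state (Appendix B2) and carries loop currents. The value $\Phi=\pi$ gives the fully frustrated lattice with 120° order. Replacing $\mathbf k$ by $-\mathbf k$ gives the opposite flux or chirality.

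**Result 3 (stable flux).**

*(a) No drive with constant tunnelings realizes Eq. (11) with $\Gamma=0$, even if ideal kicks are allowed.*

*(b) Take Eq. (8) with $c_j=J_*\cos(\Phi/3)$ and the two-tone micromotion*

$$
\alpha_j(t)=\frac K3\big(2\cos\varphi_j+\cos2\varphi_j\big),\qquad \varphi_j=\omega t-\frac{2\pi j}{3}. \tag{12}
$$

*For every $\Phi$ there is a unique $K\in(0,\pi/2)$ for which this drive realizes Eq. (11). It has $\Gamma=0$ for all $g$ and $\omega$.*

*(c) Every stable drive that realizes Eq. (11) with $J_j(t)\le J_{\max}$ obeys*

$$
\frac{J_*}{J_{\max}}\le\frac{\cos\gamma}{\cos(\Phi/3)},\qquad
\tan\gamma\,\tan^2\frac\gamma2=3\tan\frac\Phi3,\quad 0<\gamma<\frac\pi2 . \tag{13}
$$

*A three-step drive attains this bound. Smooth drives with constant product $J_1J_2J_3$ approach it arbitrarily closely.*

The proof is in Appendices B3–B5. The force in Eq. (12) satisfies $|\mathbf F\cdot\mathbf a_j|\le4K\omega/3$, and $\Phi\simeq K^3/9$ for weak driving. Both tones may lie inside the phonon band.

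At full frustration, Eq. (13) gives $\cos\gamma=1/7$, so

$$
J_*\le\tfrac27\,J_{\max}\approx0.286\,J_{\max}. \tag{14}
$$

Circular sinusoidal shaking reaches the same model with at most $0.403\,J$, the depth of the minimum of the Bessel function $\mathcal J_0$. That drive is unstable by part (a). At equal peak tunneling, exact stability thus costs about 29% of the energy scale.

In an optical lattice, changing the depth also changes $U$. By lattice symmetry, holding $J_1J_2J_3$ fixed cancels this change to first order in the variations of $\ln J_j$. The remainder must be offset through the scattering length, or it contributes to $\eta'$ in Eq. (10).

## V. Topological drive

### A. Stability on a general lattice

We now drop translation invariance. For condensate phases $\theta_j(t)$, write

$$
J_{jl}(t)\,e^{i(\theta_l-\theta_j)}=C_{jl}+iA_{jl},\qquad L_{jl}=\delta_{jl}\sum_nC_{jn}-C_{jl}. \tag{15}
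$$

The symmetric matrix $L$ is the phase stiffness. The real antisymmetric matrix $A$ describes the condensate currents.

**Result 4 (general lattices).** *Let $V_j=\sum_lC_{jl}-\dot\theta_j$. Suppose that*

1. *the $C_{jl}$ are constant and nonnegative;*
2. *$\sum_lA_{jl}(t)=0$ at every site;*
3. *$[A(t),L]=0$.*

*Then $\psi_j=\sqrt\rho\,e^{i\theta_j-igt}$ solves Eq. (1), $\Gamma=0$, and the total phonon number is conserved. The drive acts on the phonons only through the real orthogonal matrix $O(t)$ defined by $\dot O=-AO$, $O(0)=1$.*

The proof is in Appendix C1. The matrices $A(t)$ at different times need not commute, so $O(t)$ can be topologically nontrivial.

### B. Anomalous Floquet phase

Take a square lattice, and call a site even when $x+y$ is even. Give the bond that leaves an even site at angle $n\pi/2$ the tunneling

$$
J_n(t)=J\big[1+\kappa\cos(\omega t-n\pi/2)\big],\qquad n=0,1,2,3,\quad 0<\kappa\le1 . \tag{16}
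$$

This is a single-tone version of the drive of Ref. [5]. We also allow a static tunneling $J'\ge0$ between sites two spacings apart along the axes. Prepare a checkerboard of vortices:

$$
\theta=0,\ \tfrac\pi2,\ \pi,\ \tfrac{3\pi}2\quad\text{for}\quad(x,y)\equiv(0,0),\,(1,0),\,(1,1),\,(0,1)\pmod 2 . \tag{17}
$$

Neighboring phases differ by $\pm\pi/2$, so the modulated bonds do not contribute to $C$. The sum $\sum_lA_{jl}$ equals $\pm(J_0+J_2-J_1-J_3)$, which vanishes. The matrix $L$ comes only from $J'$ and is a combination of translations by two sites, which commute with $A(t)$. All conditions of Result 4 therefore hold, with uniform $V_j$.

**Result 5 (stable anomalous phase).** *The condensate (17) has $\Gamma=0$ for all $g$, $\omega$, $\kappa$ and $J'$. Fix $4J<\omega<8J$, and take $\kappa$ and then $J'$ sufficiently small. The single-particle spectrum then has a gap at quasienergy $\omega/2$ with winding number $W=\pm1$.*

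The winding number is computed in Appendix C2. The two bands touch and have total Chern number zero, so the phase is anomalous in the sense of Ref. [5]. The condensate sits at the band touching and is not a ground state. For $J'>0$ it has finite stiffness, and only four modes, constant on each sublattice, have $\xi=0$.

Result 5 concerns the bulk, since an open boundary violates current conservation for the drive (16). Appendix C3 gives a variant that is exactly stable in a finite sample, including its chiral edge phonons.

## VI. Conclusion

We have characterized all combinations of shaking and tunneling modulation that leave a plane-wave condensate stable in a Bravais lattice with transverse modes. The exact cancellation of Ref. [14] is one of them. Others need only finite force and realize every staggered flux on the triangular lattice, which shaking alone cannot do stably. Their optimal energy scale is given by Eq. (13), and the mechanism extends to an anomalous topological phase.

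These statements hold for a uniform condensate in a single band at the Bogoliubov level. They do not exclude slower heating by phonon collisions or interband transitions, and each drive protects one chosen condensate. Whether a condensate in a uniform magnetic field or an isolated Chern band can be made exactly stable remains open.

## Appendix A: Parametric instability rates

The term $d_{\mathbf q}$ in Eq. (5) only multiplies solutions by a phase. After removing it, the variables $x=u+v$ and $y=-i(u-v)$ obey

$$
\dot x=\xi y,\qquad \dot y=-(\xi+2g)x . \tag{A1}
$$

The one-period propagator $M$ is real with unit determinant. A mode therefore grows exponentially exactly when $|\mathrm{tr}\,M|>2$.

### 1. Sufficiency

Under condition (6), $\xi\ge0$ is constant. Equation (A1) then has the real frequency $E=\sqrt{\xi(\xi+2g)}$, so $\Gamma=0$. The corresponding Hamiltonian is

$$
H_{\rm BdG}=\sum_{\mathbf q,\mathbf p}\Big[(\xi+g+d_{\mathbf q})\,b^\dagger_{\mathbf q\mathbf p}b_{\mathbf q\mathbf p}+\frac g2\big(b^\dagger_{\mathbf q\mathbf p}b^\dagger_{-\mathbf q,-\mathbf p}+{\rm h.c.}\big)\Big].
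$$

A static Bogoliubov transformation diagonalizes the part without $d_{\mathbf q}$. It preserves the occupation difference between $(\mathbf q,\mathbf p)$ and $(-\mathbf q,-\mathbf p)$. Since $d_{\mathbf q}$ is odd in $\mathbf q$, the remaining term depends only on these differences. This gives Eq. (7).

### 2. Resonance with a controlled remainder

For an integer $n\ge1$, let $E_n=n\omega/2$ and define $\xi_n>0$ by $\xi_n(\xi_n+2g)=E_n^2$. Let $\xi(t)=\xi_n+\delta(t)$, where $\delta$ is real with zero mean. Write $\delta_n=\overline{\delta\,e^{in\omega t}}$ and $\|\delta\|=\overline{|\delta|}$. We claim that, at fixed $n$, $g$ and $\omega$,

$$
(-1)^n\,\mathrm{tr}\,M=2+\Big(\frac{gT|\delta_n|}{E_n}\Big)^2+O(\|\delta\|^3). \tag{A2}
$$

The leading term is the resonance known from Ref. [8]. The control of the remainder is what the proof of necessity needs.

Conjugate the matrix in Eq. (5) by $e^{-\vartheta\sigma_x}$, where $\sinh2\vartheta=g/E_n$. Its static part becomes $E_n\sigma_z$. In the interaction picture the perturbation is

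$$
X(t)=\frac{\delta(t)}{E_n}\begin{pmatrix}\xi_n+g&-g\,e^{in\omega t}\\ g\,e^{-in\omega t}&-\xi_n-g\end{pmatrix}.
$$

Because $E_nT=n\pi$, the left side of Eq. (A2) is the trace of the time-ordered exponential of $-i\int_0^TX\,dt$. The first-order term is traceless. By cyclicity of the trace, the second-order term contributes

$$
-\tfrac12\,\mathrm{tr}\Big(\int_0^TX\,dt\Big)^2=\Big(\frac{gT|\delta_n|}{E_n}\Big)^2 .
$$

The higher terms sum to at most $2\sum_{r\ge3}\zeta^r/r!$ in modulus, where $\zeta=\int_0^T\|X\|\,dt=(\xi_n+2g)T\|\delta\|/E_n$. This proves Eq. (A2).

### 3. Necessity

Suppose some $c_{\mathbf a}(t)$ is not constant, and set $\delta_{\mathbf q}=h_{\mathbf q}-\bar h_{\mathbf q}$. Some Fourier coefficient of $\delta_{\mathbf q}$ is then a nonzero trigonometric polynomial in $\mathbf q$. Hence there is a sequence $\mathbf q_i\to0$ with $\delta_{\mathbf q_i}\ne0$. Along it, $\|\delta_{\mathbf q_i}\|\to0$ and $\bar h_{\mathbf q_i}\to0$.

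All $\delta_{\mathbf q}$ lie in the finite-dimensional span of the functions $c_{\mathbf a}-\bar c_{\mathbf a}$. A subsequence of $\delta_{\mathbf q_i}/\|\delta_{\mathbf q_i}\|$ therefore converges to a nonzero real function $f$ of zero mean. Fix $n\ge1$ with $f_n\neq0$.

Choose $\lambda_i=\xi_n-\bar h_{\mathbf q_i}$, which is positive for large $i$. Equation (A2) gives

$$
(-1)^n\,\mathrm{tr}\,M-2=\|\delta_{\mathbf q_i}\|^2\big[(gT|f_n|/E_n)^2+o(1)\big].
$$

This is positive for large $i$, so $\Gamma>0$.

If instead all $c_{\mathbf a}$ are constant but $h_{\mathbf q}<0$ for some $\mathbf q$, choose $\lambda\ge0$ with $-2g<\xi<0$. The frequency in Eq. (A1) is then imaginary. This completes the proof of Result 1.

### 4. Imperfect compensation

Replace $\xi$ by $\xi+\delta\xi(t)$ and $g$ by $g+\delta g(t)$ in Eq. (A1), with $|\delta\xi|\le\eta h_{\mathbf q}$ and $|\delta g|\le\eta'g$. Modes with $\xi=0$ grow at most linearly.

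For $\xi>0$ and a real solution, the form $Q=(\xi+2g)x^2+\xi y^2$ satisfies

$$
\dot Q=4xy\,(g\,\delta\xi-\xi\,\delta g),\qquad 2E|xy|\le Q .
$$

So $\sqrt Q$ grows at a rate of at most $g(\eta h_{\mathbf q}+\eta'\xi)/E$. The inequalities $E\ge\xi\ge h_{\mathbf q}$ and $E\ge\sqrt{2gh_{\mathbf q}}$ give Eq. (10).

## Appendix B: Effective tunneling and flux

### 1. Attainable tunnelings

Let $\boldsymbol\tau(\mathbf k)$ be the vector with components $\tan(\mathbf k\cdot\mathbf a)$. By Eq. (9), we must show that its time average can equal any given $\boldsymbol\tau_*$.

Take $\mathbf k=r\mathbf a/|\mathbf a|^2$ with $r\to\pm\pi/2$. The component $\mathbf a$ diverges with either sign. The others stay bounded, because the bonds have equal length. No half-space therefore contains $\boldsymbol\tau(\mathcal P)$, and its convex hull is the whole space. In particular, $\boldsymbol\tau_*$ lies in the interior of the convex hull of finitely many points $\boldsymbol\tau(\mathbf k_i)$.

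Since $\mathcal P$ is convex, it contains a smooth closed path that visits each $\mathbf k_i$ with all time derivatives vanishing there. Let $\boldsymbol\tau_0$ be the average over this path. Inserting pauses at the $\mathbf k_i$ gives the average

$$
w_0\boldsymbol\tau_0+(1-w_0)\sum_iw_i\,\boldsymbol\tau(\mathbf k_i),
$$

for any $0<w_0\le1$ and any convex weights $w_i$. For small $w_0$, the weights can be chosen to give $\boldsymbol\tau_*$. Rescaling time sets the period, which proves Result 2.

### 2. Ground state of the target

Write $e^{i\mathbf q\cdot\mathbf a_j}=z_j^*z_{j+1}$ with $|z_j|=1$ and $j$ taken modulo 3. Expand $z_j=\sum_{r=0}^2\hat z_re^{2\pi irj/3}$, so that $\sum_r|\hat z_r|^2=1$. For $0<\Phi\le\pi$,

$$
\bar E(\mathbf q)=-6J_*\sum_r|\hat z_r|^2\cos\frac{\Phi+2\pi r}{3}\ \ge\ -6J_*\cos\frac\Phi3=\bar E(0).
$$

The plane wave at $\mathbf q=0$ has uniform density, so it also minimizes the interaction energy.

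### 3. Shaking alone

By Result 1, any stable drive realizing Eq. (11) satisfies

$$
J_j\cos\alpha_j=c\equiv J_*\cos(\Phi/3)>0,\qquad \overline{\tan\alpha_j}=\tan(\Phi/3)>0 . \tag{B1}
$$

We may take $|\alpha_j|<\pi/2$. The sum of the three angles is then a multiple of $2\pi$ with modulus below $3\pi/2$, so it is zero.

If the $J_j$ are constant, the $|\alpha_j|$ are constant and nonzero. Among three nonzero numbers with zero sum, the one of largest modulus has the opposite sign to the other two. Its index is fixed in time, and we call it 3. Then $\tan\alpha_3(t)$ is a fixed negative multiple of $\tan\alpha_1(t)$. Their averages cannot both be positive, which proves Result 3(a).

### 4. Two-tone drive

The angles (12) add to zero, lie in $[-K/2,K]$, and are time translates of one another. They therefore share one average $\tau(K)=\overline{\tan\alpha_j}$, which is continuous on $[0,\pi/2)$.

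The function $2\cos\varphi+\cos2\varphi$ has nonnegative Fourier coefficients, so all its moments are nonnegative. Its first moment is 0 and its third is 3. The Taylor coefficients of the tangent are also nonnegative. Hence $\tau(K)=K^3/27+\cdots$ is strictly increasing.

At $K=\pi/2$, one has $\tan\alpha_j\simeq2/(\pi\varphi_j^2)$ near $\varphi_j=0$, which is not integrable. Since $\tan\alpha_j\ge-1$, Fatou's lemma gives $\tau\to\infty$ as $K\to\pi/2$. The equation $\tau(K)=\tan(\Phi/3)$ thus has exactly one solution, which proves Result 3(b).

### 5. Optimal energy scale

*Upper bound.* For angles with zero sum, $\sum_j\tan\alpha_j=\prod_j\tan\alpha_j$. Equation (B1) therefore gives

$$
\overline{\tan\alpha_1\tan\alpha_2\tan\alpha_3}=3\tan(\Phi/3),\qquad |\alpha_j|\le\gamma'\equiv\arccos(c/J_{\max}). \tag{B2}
$$

The product is positive only when the angles are a permutation of $(x+y,-x,-y)$ with $x,y>0$. In that case

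$$
\tan x\tan y=\frac{\cos(x-y)-\cos(x+y)}{\cos(x-y)+\cos(x+y)}\le\tan^2\frac{x+y}2 .
$$

So the product never exceeds $\tan\gamma'\tan^2(\gamma'/2)$. Equation (B2) then requires $\gamma'\ge\gamma$, which is Eq. (13). Equality holds for the drive that spends equal times at the three cyclic permutations of $(\gamma,-\gamma/2,-\gamma/2)$.

For $\Phi=\pi$, the value $\cos\gamma=1/7$ gives $\tan\gamma=4\sqrt3$ and $\tan^2(\gamma/2)=3/4$. Their product is $3\sqrt3$, as required.

*Smooth drives.* Fix any $\gamma'\in(\gamma,\pi/2)$ and consider the curve

$$
\cos\alpha_1\cos\alpha_2\cos\alpha_3=\cos\gamma'\cos^2(\gamma'/2).
$$

It is a level set of the strictly convex function $-\sum_j\ln\cos\alpha_j$, which diverges at the boundary of $\mathcal P$. The curve is therefore smooth and closed. It is invariant under cyclic permutations and under $\mathbf k\to-\mathbf k$, and $J_1J_2J_3$ is constant on it.

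From $\cos\alpha_1\cos\alpha_2\le\cos^2(\alpha_3/2)$ we obtain $|\alpha_3|\le\gamma'$, and likewise for the other angles. Hence $J_j\le c/\cos\gamma'$ on the whole curve.

Traverse the curve with a smooth, positive, cyclically symmetric distribution of dwell times. The three averages $\overline{\tan\alpha_j}$ are then equal. At uniform speed they vanish by inversion symmetry. Concentrating the time near the permutations of $(\gamma',-\gamma'/2,-\gamma'/2)$ makes them exceed $\tan(\Phi/3)$. A mixture of these two distributions gives exactly $\tan(\Phi/3)$. Letting $\gamma'\to\gamma$ proves Result 3(c).

## Appendix C: Topological drives

### 1. Reduction to a static problem

Insert $\psi_j=\sqrt\rho\,e^{i\theta_j-igt}(1+\chi_j)$ into Eq. (1). Both $L$ and $A$ annihilate the constant vector, so $\chi=0$ is a solution. To first order,

$$
\partial_t\chi=-A(t)\chi-i\Big[\Big(L-\frac{\nabla_z^2}{2m}\Big)\chi+g(\chi+\chi^*)\Big].
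$$

The matrix $O(t)$ is real, orthogonal, and commutes with $L$. The substitution $\chi=O(t)\tilde\chi$ therefore removes $A$ and leaves the bracket unchanged.

Since $C_{jl}\ge0$, the matrix $L$ is positive semidefinite. In its eigenbasis, $\tilde\chi$ obeys Eq. (A1) with constant $\xi\ge0$, so $\Gamma=0$. The Bogoliubov coefficients are functions of $L+\lambda$ and also commute with $O$. The phonon operators thus evolve as

$$
\beta_{\mathbf p}(t)=O(t)\,e^{-it\sqrt{(L+\lambda)(L+\lambda+2g)}}\,\beta_{\mathbf p}(0).
$$

This evolution is unitary and does not mix $\beta$ with $\beta^\dagger$, which proves Result 4.

### 2. Winding number

Set $J'=0$ first. In this subsection $\mathbf q$ is the Bloch momentum in the original gauge, in the zone $|q_x|+|q_y|\le\pi$. The Hamiltonian on the even and odd sites is

$$
H=-\varepsilon\,\sigma_x+r\cos(\omega t-\phi)\,\sigma_y,
$$

$$
\varepsilon=2J(\cos q_x+\cos q_y)\in[0,4J],\qquad re^{i\phi}=2\kappa J(\sin q_x+i\sin q_y).
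$$

Its propagator $\mathcal U(\mathbf q,t)$ lies in SU(2).

The invariant of Ref. [5] is defined when $\mathcal U(\mathbf q,T)\ne-1$ for all $\mathbf q$. It is the degree of the map obtained by following $\mathcal U$ for one period and returning to $1$ along the shortest geodesic. It equals the net number of chiral edge modes at quasienergy $\omega/2$. As in Ref. [18], we compute it by counting the solutions of $\mathcal U(\mathbf q,t)=-1$ with signs. Passing to a periodic Bloch gauge conjugates $\mathcal U$ and does not alter this count.

We have $\mathcal U=e^{i\varepsilon t\sigma_x}+O(r)$ uniformly, and $0\le\varepsilon t\le4JT<2\pi$. A solution therefore requires $\varepsilon t=\pi+O(\kappa)$. In the eigenbasis of $\sigma_x$, the off-diagonal element of $\mathcal U$ has modulus $r|I|+O(r^2)$, where

$$
I=\int_0^t\cos(\omega t'-\phi)\,e^{2i\varepsilon t'}dt' .
$$

On the set $\varepsilon t=\pi$, put $\nu=t/T\in(1/2,1]$ and $\phi'=\omega t/2-\phi$. Integration gives

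$$
|I|=\frac{\sin\pi\nu}{\varepsilon\,(1-\nu^2)}\sqrt{\nu^2\cos^2\phi'+\sin^2\phi'} .
$$

This is strictly positive, including in the limit $\nu\to1$. By compactness, $|I|$ is bounded away from zero in a neighborhood of that set. For small $\kappa$, a solution must therefore have $r=0$.

The zeros of $r$ are the zone corners, where $H$ vanishes identically, and the point $\mathbf q=0$. At $\mathbf q=0$ we have $\mathcal U=e^{4iJt\sigma_x}$, which equals $-1$ only at $t=\pi/(4J)<T$. There is no solution at $t=T$, so the gap is open.

At this single solution, $\partial_t\mathcal U$ points along $i\sigma_x$. Because $\nabla_{\mathbf q}\varepsilon=0$ there, the derivative in $\mathbf q$ lies in the plane of $i\sigma_y$ and $i\sigma_z$. It is injective, since $I\ne0$ for every direction $\phi$. The solution is thus nondegenerate, and $W=\pm1$.

A small $J'$ multiplies $\mathcal U$ by a scalar phase close to one. This does not close the gap or change $W$, which completes the proof of Result 5.

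### 3. Finite sample with edges

Take a finite patch of the square lattice and replace each bond by a rhombus with two extra sites. Assign the phases $0$ and $\pi$ to the original even and odd sites, and $\pi/2$ and $3\pi/2$ to each pair of extra sites.

Drive all four sides of a rhombus with the same smooth pulse $J(t)$. On that rhombus $C=0$ and $A=J(t)(P-P^{-1})$, where $P$ is the cyclic shift. Result 4 applies with $L=0$ at every site, including the boundary.

The eigenvalues of $P-P^{-1}$ are $0,2i,0,-2i$. A pulse of area $\pi/2$ therefore gives $O=P^2$, which exchanges opposite corners. Pulsing the four bond families $n=0,1,2,3$ in turn reproduces the perfect-transfer drive of Ref. [5] on the original sites. Bulk phonons circle a plaquette and return, while boundary phonons travel one way along the edge.

No phonon is amplified, for any $g$. Since $L=0$, the relative phases of the tubes diffuse as they would for uncoupled, undriven tubes.
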